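\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}

\title{The magnetic Lorentz process, one annulus at a time:\\ a short proof of the Boltzmann-Grad limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nota, Saffirio and Simonella proved that a charged particle in a planar Poisson array of hard disks, with a transverse magnetic field, obeys at low density the generalized Boltzmann equation of Bobylev et al. We give a short proof of their theorem. Before each flight, we uncover all the obstacles that meet the current Larmor circle. This builds the mechanical process and its limit from the same sequence of independent finite random sets, and the trajectories converge almost surely. The kinetic equation follows by averaging a telescoping sum. No series expansion is used.
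\end{abstract}

\noindent{\it Keywords:} magnetic Lorentz gas; Boltzmann-Grad limit; generalized Boltzmann equation; self-recollisions; coupling.

\section{Introduction}

Let $\cc$ be a Poisson point process of intensity $\e^{-1}$ in the plane, and place a fixed hard disk (obstacle) of radius $\e$ around each of its points. A point particle of unit speed is reflected elastically by the disks. A constant magnetic field $B>0$, normal to the plane, bends the free flights into counterclockwise arcs of Larmor circles, with radius $R=1/B$ and period $T=2\pi R$. We are interested in the limit $\e\to0$, and we always assume $\e<R$.

Without the field, the limit is governed by the linear Boltzmann equation \cite{Ga69,S,BBS}. Bobylev et al.\ \cite{BMHH,BMHH1,BHPH} found that the field changes the answer. The disks meeting a given Larmor circle are those centered in an annulus of area $2T\e$, so with probability $e^{-2T}$ there are none. The particle may therefore be \emph{circling}, that is, never collide. If it is \emph{wandering} instead, it may return several times to the obstacle it has just left. These \emph{self-recollisions} put memory in the limiting equation.

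To write this equation, identify $\R^2$ with $\mathbb C$, and let $X=\R^2\times S^1$, with points $z=(x,v)$ and measure $dz=dx\,dv$. The free motion and the rotations of the velocity are
\[
\gamma^s(x,v)=\big(x+iRv(1-e^{iBs}),\,e^{iBs}v\big)\;,\qquad \rho_\theta(x,v)=(x,e^{i\theta}v)\;.
\]
Both preserve $dz$, and $\gamma^T$ is the identity. Let $\sigma(d\theta)=\frac12\sin(\theta/2)\,d\theta$ on $[0,2\pi]$, a measure of mass $2$. If $D_t$ is the derivative along the free motion, the \emph{generalized Boltzmann equation} is
\begin{equation}\label{eq:GBE}
D_tf^G(t)=\sum_{k=0}^{[t/T]}e^{-2kT}L_kf^G(t-kT)\;,\qquad
L_k\phi=\int\sigma(d\theta)\,\big[\phi\circ\rho_{-(k+1)\theta}-\phi\circ\rho_{-k\theta}\big]\;.
\end{equation}
In \cite{NSS} it is written with the scattering vector $n=ie^{-i\theta/2}v$, for which $v-2(v\cdot n)n=e^{-i\theta}v$ and $(v\cdot n)_+\,dn=\sigma(d\theta)$.

The circling particles are withdrawn from $f^G$ at time $T$. For an initial probability density $f_0$, the mass of $f^G$ and the total density $f$ are thus
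\begin{equation}\label{eq:total}
\int_X f^G(t)=1-e^{-2T}\one_{\{t\ge T\}}\;,\qquad
f(t)=f^G(t)+e^{-2T}\one_{\{t\ge T\}}\,f_0\circ\gamma^{-t}\;.
\end{equation}
A \emph{mild solution} is a locally bounded measurable function $f^G$ on $[0,\infty)\times X$, continuous in $z$, such that
\begin{equation}\label{eq:mild}
f^G(t,\gamma^tz)=\big(1-e^{-2T}\one_{\{t\ge T\}}\big)f_0(z)
+\sum_{k=0}^{[t/T]}e^{-2kT}\int_0^{t-kT}\big(L_kf^G(s)\big)(\gamma^sz)\,ds\;.
\end{equation}
This is \eqref{eq:GBE} integrated along a free orbit, with the jump at time $T$ included and with $s$ shifted by $kT$ in the $k$th term. The Duhamel formula in \cite[Section 3]{NSS} is the same equation, written with the integrating factor $e^{2t}$.

Let $\gamma^t_{\cc,\e}$ be the mechanical flow on $\Lambda_\cc=\{(x,v):\operatorname{dist}(x,\cc)>\e\}$. The particle density is
\begin{equation}\label{eq:feps}
f^\e(t,z)=\EE\big[f_0(\gamma^{-t}_{\cc,\e}z)\,\one_{\{z\in\Lambda_\cc\}}\big]\;.
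\end{equation}
Fix $z_0=(x_0,v_0)\in X$. The \emph{Lorentz process} is $\zeta^\e(s)=\gamma^s_{\cc,\e}z_0$, conditioned on $z_0\in\Lambda_\cc$. Its limit is the \emph{generalized Boltzmann process} $\zeta$ of Definition \ref{def:BP}. Unless it is circling, $\zeta$ meets new obstacles at rate $2$, and it repeats its last deflection whenever a full period goes by without a new one. All paths are taken right-continuous.

\begin{theorem}[Nota, Saffirio, Simonella \cite{NSS}]\label{thm:main}
Let $t>0$. As $\e\to0$, the law of $(\zeta^\e(s))_{s\in[0,t]}$ converges weakly to that of $(\zeta(s))_{s\in[0,t]}$ on the Skorokhod space $D([0,t],X)$. The same holds for the two laws restricted to wandering particles.

For every probability density $f_0\in C(X)$, the problem \eqref{eq:GBE}--\eqref{eq:total} has a unique mild solution, and
\begin{equation}\label{eq:L1}
\lim_{\e\to0}\|f^\e(t)-f(t)\|_{L^1(X)}=0\;.
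\end{equation}
\end{theorem}

The restriction to wandering particles is the convention adopted for path measures in \cite{NSS} when $t>T$. It can also be made in \eqref{eq:L1}. Indeed, circling particles contribute exactly $e^{-2T}f_0\circ\gamma^{-t}$ to $f^\e(t)$, so for $t\ge T$ the remaining part of $f^\e(t)$ tends to $f^G(t)$.

The proof in \cite{NSS} follows the scheme of Gallavotti \cite{Ga69}. The path measure is expanded in the number $m$ of obstacles hit, and their centers are traded for $2m$ collision parameters. The two flows are compared on compact sets of good parameters, and conservation of mass turns the resulting lower bound into convergence. Separately, \eqref{eq:GBE} is solved by iterating and resumming a Duhamel series. Error estimates along these lines are given in \cite{NNS}. A second route is due to Lutsko and T\'oth \cite{LT2}, building on \cite{LT1}. They couple the particle to an intermediate process that remembers only the last obstacle, and they bound the probability of a mismatch by a D\"oblin decomposition and Green's function estimates. This gives the kinetic limit of the position, and also reaches diffusive times.

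Our argument exploits the fact that free orbits are closed. Before each flight, we know an annulus of Poisson mass $2T$ that contains the center of the next obstacle. We uncover the whole annulus, including the part that the particle will not reach. The proof then reduces to three observations.

\smallskip\noindent
(i) The annulus is chosen before we look into it, so only the independence of a Poisson process on disjoint sets is needed. There is no expansion, no stopping time and no area of a tube to estimate.

\noindent
(ii) In suitable coordinates, the Poisson process on an annulus does not depend on $\e$. The obstacle just left is one additional point, so self-recollisions need no separate analysis. Convergence follows by induction on the flights, from the continuity of finitely many points and circles.

\noindent
(iii) Eq.\,\eqref{eq:mild} is the expectation of a telescoping sum over the jumps of $\zeta$.

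\smallskip
Several ingredients come from earlier work. Generating the obstacles along the trajectory, in order to couple it with a simpler process, is the idea of \cite{LT1,LT2}. Describing an obstacle by a collision time and an angle goes back to \cite{Ga69}. The constancy of the angle in self-recollisions is from \cite{BMHH,BMHH1}, as is the heuristic reading of \eqref{eq:GBE} that (iii) makes rigorous. Lemma \ref{lem:generic}, proved in full below, uses the same rotation argument as \cite[Lemma 4.2]{NSS}. For $B=0$, a different way of avoiding the series solution was proposed by Golse \cite{Go}. Like the proof in \cite{NSS}, ours gives no rate of convergence.

In Section \ref{sec:L} we construct the Lorentz process annulus by annulus. Section \ref{sec:B} deals with the limiting process and its equation, and Section \ref{sec:proof} compares the two.

\section{The Lorentz process}\label{sec:L}

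We use the classical properties of billiard flows that underlie definition \eqref{eq:feps}. For a locally finite $\cc$, almost every point of $\Lambda_\cc$ has finitely many collisions in bounded time, each with a single disk, and the flow preserves $dz$ (Liouville's theorem). See \cite[Chapter 6]{CFS}; the field plays no role here, since $\gamma^s$ preserves $dz$ and reflections preserve the flux through the boundary. The law of $\cc$ is invariant under rigid motions, so $\zeta^\e$ is almost surely well defined for every $z_0$.

\begin{definition}[Itinerary]\label{def:it}
The itinerary of a trajectory is the sequence $(\tau_j,\theta_j)_{j\ge0}$ of its flight times and deflection angles, all collisions being counted. With $s_0=0$ and $s_j=\tau_0+\dots+\tau_{j-1}$, it defines the maps
\begin{equation}\label{eq:Psi}
\Psi_s=\gamma^{s-s_j}\,\rho_{\theta_{j-1}}\gamma^{\tau_{j-1}}\cdots\rho_{\theta_0}\gamma^{\tau_0}\;,\qquad s_j\le s<s_{j+1}\;.
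\end{equation}
A circling trajectory has the empty itinerary, and $\Psi_s=\gamma^s$.
\end{definition}

The trajectory is $s\mapsto\Psi_sz_0$. For a given itinerary, $\Psi_s$ is a homeomorphism of $X$ that preserves $dz$ and moves positions by at most $s$. A superscript $\e$ will refer to the itinerary of the Lorentz process.

The Larmor circle of $z=(x,v)$ has center $q=x+iRv$. The disks that meet it are those centered in the annulus
\[
A(z)=\{c:\ R-\e\le|c-q|\le R+\e\}\;.
\]
Equip $Q=(0,T]\times[0,2\pi]$ with the measure $\lambda=d\tau\,\sigma(d\theta)$, and set
\begin{equation}\label{eq:Phi}
\Phi_z(\tau,\theta)=q-iv\,e^{iB\tau}\big(R+\e e^{i\theta/2}\big)\;,\qquad
\delta_\e(\theta)=2R\arg\big(R+\e e^{i\theta/2}\big)\;.
\end{equation}
Note that $0\le\delta_\e\le 2R\arcsin(\e/R)\le\pi\e$.

\begin{lemma}[Collision coordinates]\label{lem:chart}
The map $\Phi_z$ is a bijection from $Q$ onto $A(z)$, and it sends $\lambda$ to $\e^{-1}dc$. The free orbit of $z$ reaches the disk centered at $c=\Phi_z(\tau,\theta)$ at time $\tau$ (modulo $T$), and the state after reflection is $z'=\rho_\theta\gamma^\tau z$. Moreover,
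\begin{equation}\label{eq:return}
c=\Phi_{z'}\big(T-\delta_\e(\theta),\theta\big)\;.
\end{equation}
\end{lemma}

\begin{proof}
Write $c-q=re^{i\varphi}$. Then $r^2=R^2+\e^2+2R\e\cos(\theta/2)$ decreases from $(R+\e)^2$ to $(R-\e)^2$ as $\theta$ runs over $[0,2\pi]$, and $\varphi$ is $B\tau$ plus a function of $\theta$. Hence $\Phi_z$ is bijective and $dc=r\,dr\,d\varphi=\e\,d\tau\,\sigma(d\theta)$.

At time $\tau$ the velocity is $w=e^{iB\tau}v$ and the position is $q-iRw=c+\e n$, where $n=ie^{i\theta/2}w$. The Larmor circle meets the disk in a single arc, possibly reduced to a point. Since $w\cdot n=-\sin(\theta/2)\le0$, we are at the beginning of this arc. The reflected velocity is $v'=w-2(w\cdot n)n=e^{i\theta}w$.

Let $q'$ be the new Larmor center. The collision point is $q'-iRv'$ and $n=ie^{-i\theta/2}v'$, so
\[
c=q'-iv'\big(R+\e e^{-i\theta/2}\big)=q'-iv'e^{-iB\delta_\e(\theta)}\big(R+\e e^{i\theta/2}\big)\;.
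\]
This is \eqref{eq:return}.
\end{proof}

From now on, $\omega_0,\omega_1,\dots$ are independent Poisson processes on $Q$ with intensity $\lambda$. They do not depend on $\e$. Almost surely, each of them is a finite set whose points have distinct times, all smaller than $T$. The minimum of a finite subset of $Q$ is its earliest point, ties being broken by the angle.

\begin{definition}[Exploration]\label{def:expl}
Start from $z^\e_0=z_0$, $U_0=\{c:|c-x_0|\le\e\}$ and $K_0=\emptyset$. At step $j\ge0$, write $A_j=A(z_j^\e)$ and $\Phi_j=\Phi_{z^\e_j}$, and set
\begin{equation}\label{eq:expl}
\begin{aligned}
U_{j+1}&=U_j\cup A_j\;,&\qquad K_{j+1}&=K_j\cup\big(\Phi_j(\omega_j)\setminus U_j\big)\;,\\
(\tau^\e_j,\theta^\e_j)&=\min\Phi_j^{-1}(K_{j+1})\;,&\qquad z^\e_{j+1}&=\rho_{\theta^\e_j}\gamma^{\tau^\e_j}z^\e_j\;.
\end{aligned}
\end{equation}
If $K_1=\emptyset$, stop at once with the empty itinerary.
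\end{definition}

Here $U_j$ is the region uncovered before step $j$, and $K_j$ is the set of centers found in it. If $K_1\ne\emptyset$, then by \eqref{eq:return} the minimum exists at every step.

\begin{lemma}\label{lem:law}
The itinerary produced by \eqref{eq:expl} has the law of the itinerary of the Lorentz process.
\end{lemma}

\begin{proof}
Take $\cc$ conditioned to have no point in $U_0$, and run \eqref{eq:expl} with $\cc\cap A_j$ in place of $\Phi_j(\omega_j)$. Then $K_{j+1}=\cc\cap U_{j+1}$ contains every center in $A_j$. By Lemma \ref{lem:chart}, the minimum is the next collision, so this recursion produces the true itinerary.

We claim that, given $K_0,\dots,K_j$, the set $\cc\setminus U_j$ is Poisson of intensity $\e^{-1}$ outside $U_j$. This holds for $j=0$. Suppose it holds for $j$. The conditioning fixes $U_j$ and $A_j$, so the restrictions of $\cc$ to $A_j\setminus U_j$ and to the complement of $U_{j+1}$ are independent Poisson processes. Only the first one enters $K_{j+1}$, and the claim follows for $j+1$.

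Given the past, the centers added at step $j$ thus form a Poisson process of intensity $\e^{-1}$ on $A_j\setminus U_j$. By Lemma \ref{lem:chart}, the same is true of $\Phi_j(\omega_j)\setminus U_j$. The two recursions therefore have the same law.
\end{proof}

\section{The generalized Boltzmann process}\label{sec:B}

\begin{definition}[Boltzmann process]\label{def:BP}
Let $(t_m,\alpha_m)_{m\ge1}$, with $t_1<t_2<\cdots$, be a Poisson process on $(0,\infty)\times[0,2\pi]$ with intensity $ds\,\sigma(d\theta)$. If $t_1\ge T$, the particle is circling. Otherwise, its velocity is rotated by $\alpha_m$ at each time $t_m+kT<t_{m+1}$, $k\ge0$, and it moves freely in between. We denote by $\Psi_s$ the maps \eqref{eq:Psi} of this itinerary, and we set $\zeta(s)=\Psi_sz_0$.
\end{definition}

The configurations with $m$ points before time $t$ have weight $e^{-2t}\prod_{l\le m}dt_l\,\sigma(d\alpha_l)$. This is therefore the process of \cite[Definition 3.3]{NSS}, with the circling particles retained. Almost surely, its collision times do not accumulate and avoid any given $t$.

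We first generate this process from the sets $\omega_j$.

\begin{lemma}\label{lem:Bit}
The itinerary of $\zeta$ can be realized as follows. It is empty if $\omega_0=\emptyset$, and otherwise
\begin{equation}\label{eq:Bit}
(\tau_j,\theta_j)=\begin{cases}\min\omega_j&\text{if }\omega_j\ne\emptyset\;,\\ (T,\theta_{j-1})&\text{if }\omega_j=\emptyset\;.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Cut the sequence $\omega_0,\omega_1,\dots$ after each nonempty term. The blocks are independent and identically distributed. With probability $e^{-2(kT+\tau)}d\tau\,\sigma(d\theta)$, a block consists of $k$ empty sets followed by a set with minimum $(\tau,\theta)$. Hence $(kT+\tau,\theta)$ has law $e^{-2u}du\,\sigma(d\theta)$. This is the law of the independent pairs $(t_m-t_{m-1},\alpha_m)$, where $t_0=0$, so we may define the $m$th pair from the $m$th block. Then $t_1\ge T$ exactly when $\omega_0=\emptyset$, and Definition \ref{def:BP} becomes \eqref{eq:Bit}.
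\end{proof}

To obtain the equation we use Mecke's formula \cite[Theorem 4.1]{LP}. For a Poisson process $N$ with $\sigma$-finite, nonatomic intensity $\nu$, it states that
\begin{equation}\label{eq:Mecke}
\EE\sum_{p\in N}H(p,N\setminus\{p\})=\int\EE\, H(p,N)\,\nu(dp)
\end{equation}
for every measurable $H$ with $\int\EE|H(p,N)|\,\nu(dp)<\infty$.

\begin{proposition}\label{prop:GBE}
Let $f_0\in C(X)$ be a probability density, and let $a(t)$ be the indicator of the event $\{\min(t,t_1)<T\}$. The unique mild solution of \eqref{eq:GBE}--\eqref{eq:total} and its total density are
\begin{equation}\label{eq:sol}
f^G(t)=\EE\big[a(t)\,f_0\circ\Psi_t^{-1}\big]\;,\qquad f(t)=\EE\big[f_0\circ\Psi_t^{-1}\big]\;.
\end{equation}
\end{proposition}

\begin{proof}
Define $f^G$ and $f$ by \eqref{eq:sol}. Since $\Psi_t$ moves positions by at most $t$, they are locally bounded, and continuous in $z$ by dominated convergence. They satisfy \eqref{eq:total}, because $\Psi_t$ preserves $dz$ and circling has probability $e^{-2T}$.

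Fix $z$. The function $s\mapsto f_0(\Psi_s^{-1}\gamma^sz)$ is constant between collisions. At a collision time $u=t_m+kT$, the periodicity of $\gamma$ gives
\[
\gamma^u=\gamma^{t_m}\;,\qquad \Psi_{u-}=\rho_{k\alpha_m}\Psi_{t_m-}\;,\qquad \Psi_{u}=\rho_{(k+1)\alpha_m}\Psi_{t_m-}\;.
\]
Set $G_s=a(s)\,f_0\circ\Psi_{s-}^{-1}$, and note that $a(t_m)=\one_{\{t_1<T\}}$ for all $m$. Summing the jumps, we get
\begin{multline*}
f_0(\Psi_t^{-1}\gamma^tz)-f_0(z)=\sum_{k=0}^{[t/T]}\ \sum_{m:\,t_m\le t-kT}\one_{\{t_{m+1}>t_m+kT\}}\\
\times\Big[G_{t_m}\big(\rho_{-(k+1)\alpha_m}\gamma^{t_m}z\big)-G_{t_m}\big(\rho_{-k\alpha_m}\gamma^{t_m}z\big)\Big]\;,
\end{multline*}
where both sides vanish for a circling particle. The summands are bounded, and we apply \eqref{eq:Mecke} to the sum over $m$. For fixed $s$, the function $G_s$ has mean $f^G(s)$ and depends only on the Poisson points strictly before $s$. It is thus independent of the event that no point falls in $(s,s+kT]$, which has probability $e^{-2kT}$. Therefore
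\[
f(t,\gamma^tz)-f_0(z)=\sum_{k=0}^{[t/T]}e^{-2kT}\int_0^{t-kT}\big(L_kf^G(s)\big)(\gamma^sz)\,ds\;.
\]
By \eqref{eq:total}, this is \eqref{eq:mild}.

For uniqueness, let $h$ be the difference of two mild solutions. Fix $r>0$, and for $t\le r$ let $M(t)=\sup\{|h(s,x,v)|:\ s\le t,\ |x|\le r-s\}$. The free motion has unit speed and $\rho_\theta$ fixes positions, so \eqref{eq:mild} gives
\[
M(t)\le\frac{4}{1-e^{-2T}}\int_0^tM(s)\,ds\;.
\]
By Gronwall's lemma $M=0$. Since $r$ is arbitrary, $h=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemmas \ref{lem:law} and \ref{lem:Bit}, we may build $\zeta$ and all the $\zeta^\e$ from the same sets $\omega_j$. If $\omega_0=\emptyset$, all these processes are circling and coincide. In the next two lemmas we work on the event $\omega_0\ne\emptyset$. The first concerns the limiting process alone, and the second deduces that the itineraries converge.

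Let $z_j=(x_j,v_j)=\zeta(s_j)$, and let $C_j$ be the Larmor circle of $z_j$. The \emph{site} of a point $(\tau,\theta)\in\omega_j$ is the position of $\gamma^\tau z_j$. We call it a site of step $j$. These sites are distinct points of $C_j\setminus\{x_j\}$.

\begin{lemma}[General position]\label{lem:generic}
Almost surely, for every $j\ge1$:
\begin{itemize}
\item[(a)] no site of step $j$ lies on $C_0\cup\dots\cup C_{j-1}$;
\item[(b)] no site of an earlier step lies on $C_j\setminus\{x_j\}$.
\end{itemize}
In particular, by (a), all the sites are distinct.
\end{lemma}

\begin{proof}
Fix $l<j$, and consider the event that $\omega_l$ is the last nonempty set among $\omega_0,\dots,\omega_{j-1}$. By \eqref{eq:Bit}, for $l\le k\le j$ the circle $C_k$ is $C_l$ rotated by $(k-l)\theta_l$ about $x_j$.

Condition on this event, on $\omega_0,\dots,\omega_{l-1}$, and on the times of the points of $\omega_l$. This fixes $C_0,\dots,C_l$, the point $x_j$, and all the sites of the steps before $j$. Since $\lambda$ is a product measure, $\theta_l$ still has the nonatomic law $\sigma/2$.

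The map $\theta_l\mapsto C_j$ is finite-to-one, and at most two circles of radius $R$ join $x_j$ to another given point. Hence (b) fails for only finitely many values of $\theta_l$. Likewise, only finitely many values give $C_j=C_k$ for some $k<j$: if $k<l$ the circle $C_k$ is fixed, and if $k\ge l$ equality requires $(j-k)\theta_l\in2\pi\mathbb Z$.

Almost surely, then, (b) holds and $C_j$ meets the earlier circles in a finite set. This set and $z_j$ are determined by $\omega_0,\dots,\omega_{j-1}$. The independent process $\omega_j$ almost surely avoids the finitely many corresponding times, which proves (a).
\end{proof}

\begin{lemma}[Convergence of itineraries]\label{lem:conv}
Almost surely, for every $j\ge0$ there is $\e_j>0$ such that, for $\e<\e_j$, the Lorentz itinerary is nonempty and
\[
\theta_j^\e=\theta_j\;,\qquad|\tau_j^\e-\tau_j|\le\pi\e\;.
\]
\end{lemma}

\begin{proof}
Fix a realization satisfying Lemma \ref{lem:generic}, and assume the statement for all indices smaller than $j$. Then $z_l^\e\to z_l$ for $l\le j$. Hence $A_l$ tends to $C_l$ in the Hausdorff distance and, by \eqref{eq:Phi}, the center $\Phi_l(p)$ tends to the site of $p$ for each $p\in\omega_l$. Only finitely many points are involved, so the following holds for small $\e$.

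First, $\Phi_j(\omega_j)$ does not meet $U_j$. Indeed, $U_j$ tends to the compact set $\{x_0\}\cup C_0\cup\dots\cup C_{j-1}$, which contains no site of step $j$ (by (a), if $j\ge1$). For $j=0$ we get $\Phi_0^{-1}(K_1)=\omega_0$, and the statement follows.

Second, let $j\ge1$. By (b), a point of $K_j$ can lie in $A_j$ only if the corresponding site is $x_j$. The sites are distinct, so $K_j\cap A_j$ has at most one point. By \eqref{eq:return}, it contains the center of the obstacle just left. Therefore
\[
\Phi_j^{-1}(K_{j+1})=\omega_j\cup\big\{\big(T-\delta_\e(\theta_{j-1}),\,\theta_{j-1}\big)\big\}\;.
\]
All the times in $\omega_j$ are smaller than $T-\pi\e$ for small $\e$. The minimum of this set is then $\min\omega_j$ if $\omega_j\neq\emptyset$, and the additional point otherwise. Comparing with \eqref{eq:Bit} completes the induction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
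On the event $\omega_0\ne\emptyset$, there is almost surely an index $J$ with $s_J<t<s_{J+1}$. By Lemma \ref{lem:conv}, $s_j^\e\to s_j$ and $z_j^\e\to z_j$ for every $j$. In particular, $s^\e_J<t<s^\e_{J+1}$ for small $\e$. Let $\kappa_\e$ be the increasing bijection of $[0,t]$ that interpolates linearly between the values $\kappa_\e(s_j)=s_j^\e$, $j\le J$, and $\kappa_\e(t)=t$. It tends uniformly to the identity, and
\[
\zeta^\e(\kappa_\e(s))=\gamma^{\kappa_\e(s)-s^\e_j}z_j^\e\ \longrightarrow\ \gamma^{s-s_j}z_j=\zeta(s)
\]
uniformly on each interval $[s_j,s_{j+1})\cap[0,t]$. Together with the case $\omega_0=\emptyset$, this shows that $\zeta^\e\to\zeta$ almost surely in $D([0,t],X)$. Moreover, for small $\e$, one process is circling if and only if the other is. Both statements on path measures follow by dominated convergence.

It remains to prove \eqref{eq:L1}. A rigid motion of the plane takes $z_0$ to any other point of $X$, so the law of the Lorentz itinerary does not depend on the starting point. Thus, for every $z$, $\Psi^\e_tz$ is distributed as the state at time $t$ of the Lorentz process started from $z$. The event $z\in\Lambda_\cc$ has probability $e^{-\pi\e}$. For bounded measurable $\phi$, Liouville's theorem then gives
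\[
\int_X\phi\,f^\e(t)\,dz=\EE\int_{\Lambda_\cc}\phi(\gamma^t_{\cc,\e}z)\,f_0(z)\,dz
=e^{-\pi\e}\,\EE\int_X\phi(\Psi^\e_tz)\,f_0(z)\,dz\;.
\]
As $\Psi^\e_t$ preserves $dz$, this says that $f^\e(t)=e^{-\pi\e}\,\EE[f_0\circ(\Psi_t^\e)^{-1}]$ almost everywhere. By Proposition \ref{prop:GBE},
\[
\|f^\e(t)-f(t)\|_{L^1}\le\pi\e+\EE\,\big\|f_0\circ(\Psi_t^\e)^{-1}-f_0\circ\Psi_t^{-1}\big\|_{L^1}\;.
\]
By \eqref{eq:Psi} and Lemma \ref{lem:conv}, almost surely $(\Psi^\e_t)^{-1}z\to\Psi_t^{-1}z$ for all $z$. The probability densities $f_0\circ(\Psi_t^\e)^{-1}$ therefore converge pointwise to the probability density $f_0\circ\Psi_t^{-1}$, and hence in $L^1$ by Scheff\'e's lemma. The norm under the expectation is at most $2$, so dominated convergence gives \eqref{eq:L1}.
\end{proof}

\end{document}
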